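\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\dif}{\,\mathrm{d}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\DeclareMathOperator{\meas}{meas}
\DeclareMathOperator{\disc}{disc}

\begin{document}

\title[Rational points on a del Pezzo surface of degree two]
{Lattices of quadratic polynomials and rational points on a del Pezzo
surface of degree two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Manin conjecture for the del Pezzo surface of
degree $2$ with an $\mathbf{E}_7$ singularity, a theorem of Baier and
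Browning. The proof rests on a count of lattice points in three dimensions.
It uses neither exponential sums nor the universal torsor, and it yields a
sharper error term.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{s:intro}

Asymptotic formulae for the number of rational points of bounded height on
del Pezzo surfaces become scarce as the degree drops. In degree $2$, the
recent account of Colpo, Derenthal and Hwang \cite[\S1.1]{CDH} lists a single
surface with at worst ADE singularities for which the Manin conjecture is
known. This is the surface $X\subset\PP(2,1,1,1)$ with equation
\begin{equation}\label{eq:X}
x_0^2+x_1x_2^3+x_1^3x_3=0,
\end{equation}
which was treated by Baier and Browning \cite{BB}. Our purpose is to show that
their theorem follows from elementary geometry of numbers.

The only singular point of $X$ is $[0,0,0,1]$, and putting $x_3=1$ in
\eqref{eq:X} gives the normal form of an $\mathbf{E}_7$ singularity. The
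minimal desingularisation $\widetilde X$ has geometric Picard group $\ZZ^8$.
The Galois action on this group is trivial, because the diagram
$\mathbf{E}_7$ has no symmetries. A rational point of $X$ can be written with
integer coordinates satisfying $\gcd(x_1,x_2,x_3)=1$, and its anticanonical
height is then
$$
H=\max\{|x_0|^{1/2},|x_1|,|x_2|,|x_3|\}.
$$
Let $U\subset X$ be the complement of the exceptional curve $x_0=x_1=0$, and
let $N_U(B)$ be the number of points of $U(\QQ)$ with $H\le B$. The conjecture
of Manin \cite{FMT} asserts that $N_U(B)\sim cB(\log B)^7$, with a value of $c$
that was specified by Peyre \cite{Peyre}. We shall prove it in the following
form.

\begin{thm}\label{main}
For $B\ge 2$ we have
$$
N_U(B)=cB(\log B)^7+O\bigl(B(\log B)^6\bigr),
$$
where
$$
c=\frac{1}{87091200}
\prod_p\Bigl(1-\frac1p\Bigr)^8\Bigl(1+\frac8p+\frac1{p^2}\Bigr)
\iint_{\RR^2}\frac{\dif x\dif y}{\max\{1,|x|^{1/2},|y|,|x^2-y^3|\}}.
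$$
This constant is positive and agrees with Peyre's prediction.
\end{thm}

This contains \cite[Theorem 1.1]{BB}, whose proof gives the relative error
$O((\log\log B)^{-1/6})$. That proof, which is the only earlier one known to
us, passes to the universal torsor and arrives at congruences
$ax^2+by^3\equiv0\bmod q$. These are handled by two rounds of Poisson
summation, an exact evaluation of cubic exponential sums to powerful moduli,
and stationary phase. None of these steps is needed here, and we use no result
from \cite{BB}. The only counting theorem that we quote is a standard form of
Davenport's lemma. We do not revisit the other results of \cite{BB}, on general
congruences and on elliptic curves.

Here is an outline of the argument. The set $U$ is an affine plane, on which
the height of $(x,y)$ is essentially that of $[1,y,x^2-y^3]\in\PP^2$. The
difficulty comes from points close to the cuspidal curve $(t^3,t^2)$, in the
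real or in a $p$-adic sense. We therefore introduce $t$ as a third, redundant,
variable and work with the coefficients of the polynomial
\begin{equation}\label{eq:cubic}
(s+t)^3-3y(s+t)+2x=s^3+3ts^2+3us+w.
\end{equation}
In \S\ref{s:local} we divide $\QQ_p^2$ into cells according to the local
height. In the coordinates $(t,u,w)$ the non-linear conditions defining a cell
become lattice conditions, apart from one coprimality condition and a
congruence modulo $4$. In \S\ref{s:real} we cut the real region into pieces,
according to the short interval $I$ on which \eqref{eq:cubic} nearly has a
double root. Two points of one piece differ by a quadratic polynomial which is
small on $I$. The discriminant of this polynomial has a known denominator, so
it is either zero or bounded away from zero. This observation controls the
successive minima, and hence the error in Davenport's lemma. The outcome is a
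uniform asymptotic formula for the number of rational points in a product of
cells, Theorem \ref{t:cell}, which we sum in \S\ref{s:proof}.

The closest antecedent of the method is the work of Elkies \cite[\S4.2]{Elkies}
on small values of $|x^3-y^2|$. Following Hall, he approximates the two
variables by a square and a cube. He then finds that the resulting
three-dimensional lattices are symmetric squares, and so obtains an upper bound
which loses only a logarithm. He also points out in \cite[\S2.3]{Elkies} that
non-archimedean norms can be used. Our \S\ref{s:real} is a version of his idea
which gives an asymptotic formula, uniformly in the lattice. What we add is
this uniformity, together with the $p$-adic decomposition that exploits it.

The cubic \eqref{eq:cubic} is classical in the study of Mordell's equation
\cite[Chapters 24 and 26]{Mordell}. The quantities $u$ and $w$ also occur in
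the work of Chan and Koymans \cite{CK}, who improve a bound of Young
\cite{Young} for integral points near the cuspidal curve. Passing to a larger
space in order to detect square factors of a discriminant is a device of
Bhargava, Shankar and Wang \cite{BSW}. Finally, we regard the main term as the
volume of an adelic height ball, as do Chambert-Loir and Tschinkel \cite{CLT}.

\section{Technical preliminaries}\label{s:prelim}

We write $\meas$ for Lebesgue measure on $\RR^n$, and for the Haar measure on
$\QQ_p^n$ which gives $\ZZ_p^n$ measure $1$. The number of distinct primes
dividing $n$ is $\omega(n)$.

\subsection{Lattice points}

By the determinant and the successive minima of a translated lattice we mean
those of the underlying lattice. We need the following form of Davenport's
lemma \cite{Dav}.

\begin{lemma}\label{l:dav}
Give $\RR^3$ the norm attached to any inner product. Let $\Gamma$ be a
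translate of a lattice of rank $3$, with successive minima
$\lambda_1\le\lambda_2\le\lambda_3$. Let $S\subset\RR^3$ have diameter at most
$D$, and be defined by a Boolean combination of $O(1)$ polynomial inequalities
of degree $O(1)$. Then
$$
\#(S\cap\Gamma)=\frac{\meas S}{\det\Gamma}
+O\Bigl(1+\frac{D}{\lambda_1}+\frac{D^2}{\lambda_1\lambda_2}\Bigr),
$$
uniformly in the norm, in $\Gamma$ and in the coefficients of the polynomials.
\end{lemma}

\begin{proof}
After an affine change of variables, the norm is the standard one and $\Gamma$
is a lattice. The sets $S$ are fibres of finitely many semi-algebraic families
with bounded fibres, the parameters being the coefficients and the radius of a
ball about the origin containing $S$. For such a family, Barroero and Widmer
\cite[Theorem 1.3]{BW} give the error term
$O(1+V_1/\lambda_1+V_2/(\lambda_1\lambda_2))$, where $V_i$ is the sum of the
volumes of the projections of $S$ to the $i$-dimensional coordinate subspaces.
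It remains to note that $V_i\ll D^i$.
\end{proof}

\subsection{Arithmetic functions}

Let $\kappa\ge2$ and $k_1,\dots,k_\kappa\in\NN$. We say that a multiplicative
function $f$ has \emph{type} $(k_1,\dots,k_\kappa)$ if
\begin{equation}\label{eq:type}
\frac{f(p^m)}{p^m}=\frac{\#\{i:k_i=m\}}{p}+O\bigl(p^{-3/2-m/25}\bigr),
\end{equation}
uniformly for primes $p$ and $m\ge1$. The next estimate is routine.

\begin{lemma}\label{l:mean}
If $f$ has type $(k_1,\dots,k_\kappa)$, then for $Y\ge1$ we have
$$
\sum_{n\le Y}f(n)=c_fY(\log Y)^{\kappa-1}+O_f\bigl(Y(\log 2Y)^{\kappa-2}\bigr),
$$
where
$$
c_f=\frac{1}{(\kappa-1)!\,k_1\cdots k_\kappa}
\prod_p\Bigl(1-\frac1p\Bigr)^{\kappa}\sum_{m\ge0}\frac{f(p^m)}{p^m}.
$$
\end{lemma}

\begin{proof}
Write $f=f_0*g$, where $f_0$ has Dirichlet series
$\prod_i\zeta(1+k_i(s-1))$. A comparison of Euler factors, using
\eqref{eq:type}, shows that $\sum_n|g(n)|n^{-1+\eta}$ converges for some
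$\eta>0$. The Euler product in $c_f$ equals $\sum_ng(n)/n$, so it suffices to
treat $f_0$. Put $q=d_2^{k_2}\cdots d_\kappa^{k_\kappa}$. Summing over $d_1$
first, we obtain
$$
\sum_{n\le Y}f_0(n)=\sum_{d_1^{k_1}q\le Y}\ \prod_i d_i^{k_i-1}
=\frac{Y}{k_1}\sum_{\substack{d_2,\dots,d_\kappa\\ q\le Y}}
\frac{1+O((q/Y)^{1/k_1})}{d_2\cdots d_\kappa}.
$$
In the error term the sum over $d_2$ is bounded, so this term contributes
$O(Y(\log2Y)^{\kappa-2})$. The main term is evaluated by $\kappa-1$
applications of
\[
\sum_{d^k\le V}\frac{(\log (V/d^k))^i}{d}
=\frac{(\log V)^{i+1}}{k(i+1)}+O\bigl((\log 2V)^i\bigr)
\qquad(V\ge1,\ i\ge0).\qedhere
\]
\end{proof}

\subsection{A change of variables}

Throughout the paper we put $z=x^2-y^3$, and we define the local heights
$$
H_p(x,y)=\max\{1,|y|_p,|z|_p\},\qquad
H_\infty(x,y)=\max\{1,|x|^{1/2},|y|,|z|\}.
$$
The variables $(t,x,y)$ and $(t,u,w)$ will always be related by
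\eqref{eq:cubic}. Thus
\begin{equation}\label{eq:uw}
u=t^2-y,\qquad w=t^3-3ty+2x,
\end{equation}
and conversely
\begin{equation}\label{eq:xy}
y=t^2-u,\qquad 2x=w+2t^3-3tu.
\end{equation}
Over any field of characteristic zero, the map $(t,x,y)\mapsto(t,u,w)$ is a
bijection with Jacobian determinant $2$.

\section{Lattices of quadratic polynomials}\label{s:real}

For $a,b\in\NN$ we consider the lattice
$$
\Lambda_{a,b}=\frac1a\ZZ\times\frac1b\ZZ\times\frac{a}{b^2}\ZZ,
$$
which has determinant $b^{-3}$. We identify a vector $(t,u,w)\in\RR^3$ with the
polynomial $Q(s)=3ts^2+3us+w$. The essential property of $\Lambda_{a,b}$ is that
\begin{equation}\label{eq:disc}
\disc Q=9u^2-12tw\in b^{-2}\ZZ\qquad\text{for all }Q\in\Lambda_{a,b}.
\end{equation}
From here on, all implied constants are absolute.

\subsection{Successive minima}

An interval $I$ of length $h>0$ gives rise to the norm
$$
\|Q\|_I=\Bigl(\frac1h\int_IQ(s)^2\dif s\Bigr)^{1/2}.
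$$
Let $\lambda_i(I)$ be the successive minima of $\Lambda_{a,b}$ for this norm.

\begin{lemma}\label{l:minima}
We have $\lambda_2(I)\gg h/b$. Moreover, if $T\ge\max\{a,h\}$ and $I$ runs over
those intervals $[ih,(i+1)h)$ with $i\in\ZZ$ which meet $[0,T)$, then
$$
\sum_I\frac1{\lambda_1(I)}\ll
\frac Th\Bigl(\frac bh\log\Bigl(2+\frac ah\Bigr)+\frac{b^2}{a}\Bigr).
$$
\end{lemma}

\begin{proof}
Rescaling $I$ to the unit interval shows that $h^2|\disc Q|\ll\|Q\|_I^2$. By
\eqref{eq:disc}, every $Q\in\Lambda_{a,b}$ with non-zero discriminant therefore
has $\|Q\|_I\gg h/b$. A non-degenerate ternary quadratic form cannot vanish on
a plane. So if $Q_1,Q_2$ are linearly independent, then one of $Q_1$, $Q_2$,
$Q_1+Q_2$ has non-zero discriminant. This proves the first assertion.

Now let $Q\in\Lambda_{a,b}$ be non-zero, with $\disc Q=0$. If $t=0$ then $Q$ is
constant and $\|Q\|_I\ge a/b^2$. Otherwise
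$$
Q(s)=3t\Bigl(s-\frac{an}{bd}\Bigr)^2,
$$
for coprime $n\in\ZZ$ and $d\in\NN$. Both $at$ and $b^2w/a=3at\cdot n^2/d^2$
are integers, so $d^2\mid 3at$ and $|3t|\ge d^2/a$. It follows that
$$
\|Q\|_I\gg\frac{d^2}{a}\Bigl(h+\Bigl|s-\frac{an}{bd}\Bigr|\Bigr)^2
\qquad\text{for every }s\in I.
$$
The right-hand side is at least $h/b$ when $d^2\ge a/h$. Collecting the cases,
we find that for every $s\in I$,
$$
\frac1{\lambda_1(I)}\ll\frac bh+\frac{b^2}a
+\sum_{d^2<a/h}\frac{a}{d^2}\,\psi_d(s),\qquad
\psi_d(s)=\sum_{n\in\ZZ}\Bigl(h+\Bigl|s-\frac{an}{bd}\Bigr|\Bigr)^{-2}.
$$
We average this over $s\in I$ and sum over the $O(T/h)$ intervals, all of which
lie in $[0,2T]$. The function $\psi_d$ has period $a/(bd)\le T$, and its
integral over a period is $2/h$. Hence a given $d$ contributes
$$
\ll\frac{a}{d^2}\cdot\frac1h\int_0^{2T}\psi_d(s)\dif s\ll\frac{Tb}{h^2d}.
$$
Summing over $d$ gives the second assertion.
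\end{proof}

\subsection{The real region}

For $Z\ge1$ let
$$
\cR(Z)=\{(x,y)\in\RR^2:H_\infty(x,y)\le Z\}.
$$
Write $\theta$ for the real cube root of $x$, so that $\theta^6=y^3+z\le2Z^3$
on $\cR(Z)$. We partition $\cR(Z)$ into $O(\log 2Z)$ sets $\cR_K$, defined by
$$
K\le\max\{|\theta|,Z^{1/6}\}<2K,
$$
where $K$ runs over the numbers $2^\nu Z^{1/6}\le2Z^{1/2}$ with
$\nu=0,1,2,\dots$. To each $K$ we attach the length $h=Z^{1/2}/K^2$. It
satisfies
\begin{equation}\label{eq:h}
Z^{-1/2}\ll h\le Z^{1/6}\le K,\qquad Kh\gg1.
\end{equation}
We claim that
\begin{equation}\label{eq:near}
\theta\ll K,\qquad\theta^2-y\ll h^2\qquad\text{on }\cR_K.
\end{equation}
The first bound is clear. If $\nu=0$, then $h=K$ and
$|y|^3\le\theta^6+Z\ll K^6$, which gives the second. If $\nu>0$, then
$|\theta|\ge K$, and we use
$$
Z\ge|z|=|\theta^2-y|\,(\theta^4+\theta^2y+y^2)\ge\tfrac34\theta^4|\theta^2-y|.
$$
One consequence of \eqref{eq:near} is that $\meas\cR_K\ll K^3h^2=Z/K$, whence
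\begin{equation}\label{eq:area}
\meas\cR(Z)\ll Z^{5/6}.
\end{equation}

We shall count lattice points in the solid
$$
\cS(Z,T)=\{(t,u,w)\in\RR^3:(x,y)\in\cR(Z),\ 0\le\theta-t<T\},
$$
whose volume is $2T\meas\cR(Z)$.

\begin{lemma}\label{l:count}
Let $a,b\in\NN$, $Z\ge1$ and $T\ge aZ$. Let $\Gamma\subset\RR^3$ be any
translate of any sublattice of finite index in $\Lambda_{a,b}$. Then
$$
\#(\cS(Z,T)\cap\Gamma)=\frac{2T\meas\cR(Z)}{\det\Gamma}
+O\Bigl(Tb^3Z^{2/3}\Bigl(\frac{\log 2a}{b}+\frac1a\Bigr)\Bigr).
$$
\end{lemma}

\begin{proof}
Fix $K$, and let $I$ be one of the intervals of length $h$ in Lemma
\ref{l:minima}. Consider the piece of $\cS(Z,T)$ on which $(x,y)\in\cR_K$ and
$\theta-t\in I$. On cubing the inequalities that involve $\theta$, we see that
it is a set of the kind allowed in Lemma \ref{l:dav}.

Let $Q$ be a point of this piece, let $s\in I$ and put $\sigma=s+t-\theta$, so
that $|\sigma|\le h$. Then \eqref{eq:cubic}, \eqref{eq:h} and \eqref{eq:near}
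give
$$
s^3+Q(s)=\sigma^3+3\theta\sigma^2+3(\theta^2-y)(\sigma+\theta)\ll Kh^2.
$$
The term $s^3$ cancels when we subtract two such points. Hence the piece has
diameter $O(Kh^2)$ in the norm $\|\cdot\|_I$.

The successive minima of $\Gamma$ are at least those of $\Lambda_{a,b}$. Since
$\lambda_2(I)\gg h/b$ and $Kh\gg1$, the error in Lemma \ref{l:dav} is
$$
\ll1+\frac{Kh^2}{\lambda_1(I)}(1+bKh)\ll1+\frac{bh^2Z^{1/2}}{\lambda_1(I)}.
$$
By Lemma \ref{l:minima} and \eqref{eq:h}, the sum of this over $I$ is
$$
\ll TZ^{1/2}\Bigl(b^2\log(2aZ)+\frac{b^3h}{a}\Bigr).
$$
There are $O(\log2Z)$ values of $K$, and the corresponding $h$ have sum
$O(Z^{1/6})$. The lemma follows, since
$\log(2Z)\log(2aZ)\ll Z^{1/6}\log 2a$.
\end{proof}

\section{Cells in the $p$-adic plane}\label{s:local}

In this section $p$ is a prime and $|\cdot|=|\cdot|_p$. For an integer
$m\ge0$, the \emph{cells of level $m$} are the sets
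\begin{align*}
C_p(m,0)&=\{(x,y)\in\QQ_p^2:|x|^2\le p^m,\ |y|^3\le p^m\},\\
C_p(m,j)&=\{(x,y)\in\QQ_p^2:|y|=p^{2j},\ |z|\le p^m\}
\qquad(j\in\ZZ,\ m/6<j\le m/2).
\end{align*}
To the pair $(m,j)$ we attach five integers, as follows.
$$
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|ccccc}
 & k & l & \rho & \beta & e\\ \hline
j=0 & \lfloor m/3\rfloor & \lfloor m/2\rfloor & 0 & \lfloor m/4\rfloor & m-k-l\\
j>0 & \lfloor m/2\rfloor-j & m-3j & k-j & k & j
\end{array}
$$
In both rows we have
\begin{equation}\label{eq:exp}
0\le\beta\le k,\qquad2\beta-j\le l,\qquad j+k+l=m-e+\rho,\qquad e\ge m/6.
\end{equation}

\begin{lemma}\label{l:cells}
The cells of level $m$ partition the set $\{H_p\le p^m\}$. The measure of
$C_p(m,j)$ is $p^{m-e}$ if $j=0$, and $(1-1/p)p^{m-e}$ if $j>0$.
\end{lemma}

\begin{proof}
If $|y|^3\le p^m$, then $H_p\le p^m$ is equivalent to $|x|^2\le p^m$. If
$|y|^3>p^m\ge|z|$, then $|x|^2=|y|^3$, so that $|x|=p^{3j}$ and $|y|=p^{2j}$
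for some $j>m/6$. The condition $|y|\le p^m$ then says that $j\le m/2$. This
proves the first statement.

The measure of $C_p(m,0)$ is $p^{k+l}$. For $j>0$, use the coordinates
$\xi=x/y$ and $\epsilon=\xi^2-y=z/y^2$. As $m-4j<2j$, the cell becomes the set
$|\xi|=p^j$, $|\epsilon|\le p^{m-4j}$, and on it
$\dif x\dif y=p^{2j}\dif\xi\dif\epsilon$. The stated measure follows.
\end{proof}

We now add the variable $t$. Fix a cell $C_p=C_p(m,j)$. To each point
$(x,y)\in C_p$ we attach the disc
$$
D_p(x,y)=\begin{cases}
\ZZ_p&\text{if }j=0,\\
\{t\in\QQ_p:|t-x/y|\le p^{\rho}\}&\text{if }j>0,
\end{cases}
$$
which has radius $p^\rho$ in either case. Put
$$
\widetilde C_p=\{(t,u,w)\in\QQ_p^3:(x,y)\in C_p,\ t\in D_p(x,y)\},
$$
so that
\begin{equation}\label{eq:lift}
\meas\widetilde C_p=|2|_p\,p^\rho\meas C_p.
\end{equation}
The next result says that $\widetilde C_p$ is very nearly the lattice
$$
L_p=p^{-j}\ZZ_p\times p^{-k}\ZZ_p\times p^{-l}\ZZ_p.
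$$
Let $L_p^*=L_p$ if $j=0$, and let $L_p^*=\{(t,u,w)\in L_p:|t|=p^j\}$ if $j>0$.

\begin{lemma}\label{l:linear}
If $p$ is odd, then $\widetilde C_p=L_p^*$. The set $\widetilde C_2$ is
contained in $L_2^*$ and is a union of cosets of $4L_2$.
\end{lemma}

\begin{proof}
Call a function on $L_p$ \emph{integral} if it is a polynomial over $\ZZ_p$ in
the coordinates $p^jt$, $p^ku$, $p^lw$. We shall show that $\widetilde C_p$ is
the subset of $L_p^*$ on which certain integral functions lie in $2\ZZ_p$ or in
$4\ZZ_p$. This implies both assertions.

Suppose that $j=0$, so that $0\le k\le l$. Then $\widetilde C_p\subset L_p$ by
\eqref{eq:uw}. By \eqref{eq:xy}, the functions $p^ky$ and $2p^lx$ are integral.
Thus $\widetilde C_p$ is cut out by the condition $2p^lx\in2\ZZ_p$.

Suppose that $j>0$. Since $m<6j$, we have
\begin{equation}\label{eq:ineq}
l\le j+k=\lfloor m/2\rfloor<3j.
\end{equation}
Put $\delta=ty-x$. Then $\widetilde C_p$ is defined by
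\begin{equation}\label{eq:three}
|y|=p^{2j},\qquad|\delta|\le p^{j+k},\qquad|z|\le p^m=p^{l+3j},
\end{equation}
and these conditions force $|x|=p^{3j}$. From \eqref{eq:uw} we get the
identities
$$
yt=x+\delta,\qquad y^2u=\delta(\delta+2x)+z,\qquad
y^3w=\delta^2(\delta+3x)+z(3\delta+x).
$$
With \eqref{eq:ineq} they give $|t|=p^j$, $|u|\le p^k$ and $|w|\le p^l$. Hence
$\widetilde C_p\subset L_p^*$.

Conversely, on $L_p^*$ we have $|y|=|t^2-u|=p^{2j}$, because $k<2j$. From
\eqref{eq:xy} we get
$$
2\delta=tu-w,\qquad 4z=4t^3w+w^2-6tuw-3t^2u^2+4u^3.
$$
Here $3j+l=m$, while \eqref{eq:ineq} shows that $l\le j+k$ and that each of
$2l$, $j+k+l$, $3k$ is at most $2(j+k)\le m$. So $2p^{j+k}\delta$ and $4p^mz$
are integral. The last two conditions in \eqref{eq:three} say that they lie in
$2\ZZ_p$ and $4\ZZ_p$, respectively.
\end{proof}

\section{Asymptotic formula for $M(C,Z)$}\label{s:global}

Choose a cell $C_p$ for every prime $p$, in such a way that all but finitely
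many of them are $C_p(0,0)=\ZZ_p^2$. Denote this collection by $C$, and put
$\meas C=\prod_p\meas C_p$. We wish to estimate
$$
M(C,Z)=\#\{(x,y)\in\QQ^2\cap\cR(Z):(x,y)\in C_p\text{ for all }p\}.
$$
The integers $m,j,k,l,\rho,\beta,e$ now depend on $p$, and we set
$$
a=\prod_pp^{j},\qquad b=\prod_pp^{\beta},\qquad W=\prod_pp^{m-e}.
$$

\begin{thm}\label{t:cell}
Uniformly in $C$ and $Z\ge1$, we have
$$
M(C,Z)=\meas C\cdot\meas\cR(Z)
+O\Bigl(2^{\omega(a)}WZ^{2/3}\Bigl(\frac{\log 2a}{b}+\frac1a\Bigr)\Bigr).
$$
\end{thm}

\begin{proof}
Let $r=\prod_pp^{-\rho}$, and choose $T\in r\NN$ with $T\ge aZ$. Let $(x,y)$ be
a point counted by $M(C,Z)$. By the Chinese remainder theorem, the rational
numbers $t$ lying in $D_p(x,y)$ for all $p$ form a coset of $r\ZZ$. Exactly
$T/r$ of them satisfy $0\le\theta-t<T$. Therefore
\begin{equation}\label{eq:unfold}
\frac Tr\,M(C,Z)=\#(\cS(Z,T)\cap A),
\end{equation}
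where $A$ is the set of $(t,u,w)\in\QQ^3$ lying in $\widetilde C_p$ for all $p$.

Let $L$ be the lattice of points of $\QQ^3$ lying in $L_p$ for all $p$. By
\eqref{eq:exp}, it has determinant $r/W$ and contains $\Lambda_{a,b}$. Lemma
\ref{l:linear} shows that $A$ is obtained from a union of cosets of $4L$ in $L$
by imposing the condition $\gcd(at,a)=1$.

We split this union into cosets of $4\Lambda_{a,b}$, of which there are at most
$64W/(rb^3)$. In each of them we detect the coprimality condition by M\"obius
inversion. For $d\mid a$, the points of such a coset with $d\mid at$ form either
the empty set or a translate of a sublattice of finite index in
$\Lambda_{a,b}$. In this way the indicator function of $A$ is written as a sum
$\sum\pm1_\Gamma$ with at most
$$
64\cdot2^{\omega(a)}\frac{W}{rb^3}
$$
terms, where every $\Gamma$ is admissible in Lemma \ref{l:count}.

The corresponding sum $\sum\pm1/\det\Gamma$ is the number of points of the
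periodic set $A$ per unit volume. By the Chinese remainder theorem and
\eqref{eq:lift}, this is
$$
\frac1{\det L}\prod_p\frac{\meas\widetilde C_p}{\meas L_p}
=\prod_p\meas\widetilde C_p=\frac{\meas C}{2r}.
$$
We now apply Lemma \ref{l:count} to each $\Gamma$, insert the result into
\eqref{eq:unfold}, and divide by $T/r$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{s:proof}

\subsection{Passage to the cells}

The map $(x,y)\mapsto[x,1,-y,-z]$ is an isomorphism from the affine plane to
$U$. For $(x,y)\in\QQ^2$, the least common denominator of $y$ and $z$ is
$n=\prod_pH_p(x,y)$. The image of $(x,y)$ is represented by
$(n^2x,n,-ny,-nz)$. The last three entries are coprime integers, and the first
is an integer by \eqref{eq:X}. Thus $H=nH_\infty(x,y)$, and
\begin{equation}\label{eq:split}
N_U(B)=\sum_{n\le B}N_n,\qquad
N_n=\#\Bigl\{(x,y)\in\QQ^2\cap\cR(B/n):\prod_pH_p(x,y)=n\Bigr\}.
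\end{equation}

At each of the levels $0$ and $1$ the only cell is $\ZZ_p^2$. So $H_p$ never
takes the value $p$, and $N_n=0$ unless $n$ is square-full. For each $p^m\|n$
we write the indicator function of $\{H_p=p^m\}$ as that of $\{H_p\le p^m\}$
minus that of $\{H_p\le p^{m-1}\}$, and we divide both sets into cells by Lemma
\ref{l:cells}. This expresses $N_n$ as a signed sum of the quantities
$M(C,B/n)$. Here $C_p$ runs over the cells of level $m$ or $m-1$ if $p^m\|n$,
and $C_p=C_p(0,0)$ if $p\nmid n$. In every term $a\le n\le B$, so Theorem
\ref{t:cell} gives
\begin{equation}\label{eq:Nn}
N_n=f(n)\meas\cR(B/n)+O\bigl((B/n)^{2/3}(g_1(n)\log B+g_2(n))\bigr).
\end{equation}
The functions $f,g_1,g_2$ are multiplicative and vanish at primes. We have
$f(p^m)=\meas\{H_p=p^m\}$, and for $m\ge2$,
$$
g_1(p^m)=\sum2^{\min\{j,1\}}p^{m'-e-\beta},\qquad
g_2(p^m)=\sum2^{\min\{j,1\}}p^{m'-e-j}.
$$
Both sums are over the cells $C_p(m',j)$ with $m'\in\{m-1,m\}$, and $e,\beta$
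are the integers attached to $(m',j)$.

\subsection{Summation over the denominators}

Let us determine the types of $f$, $g_1$ and $g_2$. For $m\ge2$, the value of
each function at $p^m$ is a sum of $O(m)$ terms, one for each cell of level $m$
or $m-1$. By Lemma \ref{l:cells} and \eqref{eq:exp}, each term is $O(p^{m-E})$
for an integer $E\ge m-m'+e\ge m/6$. If $E\ge2$, then
$$
E\ge\frac34\cdot2+\frac14\cdot\frac m6=\frac32+\frac m{24},
$$
so all such terms together are absorbed by the error term in \eqref{eq:type}.
This disposes of the cells of level $m-1$, which have $e\ge1$, and of the cells
of level $m$ with $e\ge2$. Only the following eight cells remain, all with
$e=1$.
$$
\renewcommand{\arraystretch}{1.15}
\begin{array}{c|cccccccc}
m&2&3&4&6&2&3&4&5\\ \hline
j&0&0&0&0&1&1&1&1\\
\beta&0&0&1&1&0&0&1&1
\end{array}
$$
All eight count for $f$. For $g_1$ only those with $\beta=0$ count, with weight
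$2$ when $j=1$. For $g_2$ only those with $j=0$ count. Hence $f$, $g_1$, $g_2$
have the respective types
$$
(2,2,3,3,4,4,5,6),\qquad(2,2,2,3,3,3),\qquad(2,3,4,6).
$$

Lemma \ref{l:mean} now gives $\sum_{n\le Y}g_i(n)\ll Y(\log2Y)^5$ for $i=1,2$.
By partial summation, the error terms in \eqref{eq:Nn} contribute
$O(B(\log B)^6)$ to \eqref{eq:split}. By the same lemma, the main terms
contribute
$$
\iint_{\cR(B)}\ \sum_{n\le B/H_\infty}f(n)\dif x\dif y
=\iint_{\cR(B)}\frac{B}{H_\infty}
\Bigl(c_f(\log B)^7+O\bigl((\log B)^6\log 2H_\infty\bigr)\Bigr)\dif x\dif y.
$$
It follows from \eqref{eq:area} that $H_\infty^{-1}\log2H_\infty$ is integrable
over $\RR^2$, and that the integral of $H_\infty^{-1}$ outside $\cR(B)$ is
$O(B^{-1/6})$. For each place $v$ of $\QQ$ put
$$
\omega_v=\iint_{\QQ_v^2}\frac{\dif x\dif y}{H_v(x,y)},
$$
so that $\omega_p=\sum_{m\ge0}f(p^m)p^{-m}$. Since
$7!\cdot2^2\cdot3^2\cdot4^2\cdot5\cdot6=87091200$, we have proved that
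\begin{equation}\label{eq:final}
N_U(B)=\frac{\omega_\infty}{87091200}
\prod_p\Bigl(1-\frac1p\Bigr)^8\omega_p\cdot B(\log B)^7
+O\bigl(B(\log B)^6\bigr).
\end{equation}

\subsection{The leading constant}

We first evaluate
$$
\omega_p=\Bigl(1-\frac1p\Bigr)\sum_{m\ge0}\frac{\meas\{H_p\le p^m\}}{p^m}
$$
by means of Lemma \ref{l:cells}. When $j=0$, the integer $e$ takes the values
$0,1,1,1,1,2$ for $m=0,\dots,5$, and it increases by $1$ when $m$ increases by
$6$. Each $j\ge1$ occurs for the $4j$ levels with $2j\le m<6j$. Hence
$$
\omega_p=1+\frac4p+\frac1{p^2}
+\Bigl(1-\frac1p\Bigr)^2\sum_{j\ge1}\frac{4j}{p^j}
=1+\frac8p+\frac1{p^2}.
$$
The constant in \eqref{eq:final} is therefore the number $c>0$ in Theorem
\ref{main}.

It remains to compare $c$ with the prediction in \cite{Peyre}. As the geometric
Picard group is $\ZZ^8$ with trivial Galois action, the predicted constant is
$$
\alpha(\widetilde X)\,\tau_\infty\prod_p\Bigl(1-\frac1p\Bigr)^8\tau_p.
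$$
Here $\alpha(\widetilde X)$ is the nef cone volume, and $\tau_v$ is the mass of
$\widetilde X(\QQ_v)$ for the measure given on $U(\QQ_v)$ by
$\|\partial_x\wedge\partial_y\|_v\dif x\dif y$. The complement of $U(\QQ_v)$ has
measure zero.

The anticanonical bundle of $\widetilde X$ is the pull-back of
$\mathcal O_X(1)$, and the metrics which define $H$ satisfy $\|x_1\|_v=1/H_v$.
Both $x_1$ and $\partial_x\wedge\partial_y$ trivialise this bundle over the
affine plane $U$, so they differ by a factor in $\QQ^*$. By the product formula
we may take this factor to be $1$. Then $\tau_v=\omega_v$ for every $v$.

Finally, Derenthal, Joyce and Teitler \cite[Theorem 1.3]{DJT} show that
$\alpha(\widetilde X)$ is the nef cone volume of a split smooth del Pezzo
surface of degree $2$, divided by the order of the Weyl group of
$\mathbf{E}_7$. That volume is $1/30$, by Derenthal \cite[Theorem 4]{Der}, and
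the Weyl group has order $2903040$. Thus $\alpha(\widetilde X)=1/87091200$, and
$c$ is Peyre's constant. Theorem \ref{main} is proved.

\end{document}
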